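\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\w}{\mathtt w}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\oN}{\mathring{\mathcal N}}
\newcommand{\oQ}{\mathring Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Domino shuffling and a linear Dirichlet problem]{Domino shuffling,
Anisotropic KPZ growth and a linear Dirichlet problem}
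\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chhita and Toninelli proved that domino shuffling with periodic edge weights is
a growth model of Anisotropic KPZ type: its speed $v(\rho)$ satisfies
$\det D^2v<0$ at rough slopes, $Dv$ is discontinuous at smooth slopes, and
fluctuations are at most logarithmic. They read the speed off the limit shape of
the Aztec diamond, and then use the regularity theory of dimer limit shapes and
the integrability of the weight dynamics. We give a short proof, for all
positive periodic weights, that uses neither. After smoothing the surface
tension, we construct the Legendre transform of the limit shape as the solution
of a linear elliptic equation on the Newton polygon. A winding number shows that
its gradient is a diffeomorphism onto the diamond, and the theorem follows when
the smoothing is removed.
\end{abstract}

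\maketitle

\section{Introduction}

A two-dimensional interface that grows by random local moves is expected to fall
into one of two universality classes. Wolf's conjecture \cite{Wol} tells them
apart by the speed $v(\rho)$ at which an interface of slope $\rho$ advances. If
$\det D^2v>0$, fluctuations should grow like a power of time. Otherwise they
should grow logarithmically, and the model is called Anisotropic KPZ (AKPZ).

Domino shuffling \cite{EKLP,Pro}, run on the whole of $\Z^2$, gives one such
growth process for every periodic weighting $\w$ of the edges. The weights change
at each step, and in general they never return to their initial values. The
possible slopes form a square, whose interior consists of finitely many
\emph{smooth} slopes and an open set of \emph{rough} ones. The following result
is due to Chhita and Toninelli \cite{CT21}; its precise form is
Theorem~\ref{th:main}.

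\begin{MT}[Informal version]
The speed $v_\w$ exists and is the Legendre transform of the limit shape of the
Aztec diamond. At rough slopes it is $C^\infty$ with $\det D^2v_\w<0$, and height
variances are at most logarithmic in space and time. At smooth slopes $Dv_\w$ is
discontinuous and height variances are bounded.
\end{MT}

The proof in \cite{CT21} starts with a coupling. If the limit shape $\psi$ has
slope $\rho$ at a point $x$, then $v_\w(\rho)=\psi(x)-\rho\cdot x$. We keep this
step, and reprove it in Section~\ref{sec:speed}. The difficulty lies in what comes
next: one has to show that $\psi$ takes every slope, and that it does so in a
non-degenerate way. For this, \cite{CT21} uses the $C^1$ regularity theorem of
De Silva and Savin \cite{DS}, theorems of Astala, Duse, Prause and Zhong
\cite{ADPZ} on the properness of $\nabla\psi$ and on facets, a study of the frozen
regions, and a surjectivity theorem for proper maps. Smoothness of $v_\w$ is proved
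separately, from singular integrals and the integrable system of \cite{GK}.

We go in the opposite direction, and construct $v_\w$ first. The Legendre transform
turns the Euler--Lagrange equation for $\psi$ into the \emph{linear} problem
\begin{equation}\label{eq:intro}
\sigma_{22}u_{11}-2\sigma_{12}u_{12}+\sigma_{11}u_{22}=0,
\qquad u=\frac{\rho_2^2-\rho_1^2}{4n^2}\ \text{ on the boundary},
\end{equation}
posed on the square of slopes. Here $\sigma$ is the surface tension and $2n$ is the
period. If $\sigma$ is replaced by a smooth approximation, \eqref{eq:intro} is a
textbook Dirichlet problem. The boundary values force $Du$ to have degree $-1$, and
the equation forces every local degree to be negative. So $Du$ is a diffeomorphism,
and the Legendre transform of $u$ is the minimizer. Winding numbers survive the
removal of the approximation. This gives at once the existence of the speed, its
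smoothness and the strict sign of $\det D^2v_\w$. Frozen regions and facets never
have to be located.

Apart from the basic properties of the shuffle, the inputs are the description of
the Gibbs measures in \cite{KOS}, the variational principle, and classical facts
on linear elliptic equations. We also prove the fluctuation bound, for which
\cite{CT21} refers to \cite{CT19}.

\subsection{Related works on AKPZ growth and limit shapes}

Earlier AKPZ models were analysed in \cite{PS,BF,Ton}. For domino shuffling, the
speed was computed explicitly for two-periodic weights in \cite{CT19}, and a
hydrodynamic limit was proved in \cite{Zh}. Borodin and Toninelli \cite{BT} related
the inequality $\det D^2v\le0$ to the preservation of Euler--Lagrange equations, and
to harmonicity of $v$ in a suitable complex coordinate.

Linearization by the Legendre transform is classical. For limit shapes it was
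developed by Kenyon and Prause \cite{KP}, who show that the intercept of the tangent
plane solves a linear equation, and who recover the uniform Aztec diamond from this
once its frozen regions are given. Berggren and Borodin \cite{BB} computed the
limit shape of the periodic Aztec diamond by steepest descent on the spectral
curve, for generic weights; see also \cite{BdT}. Bobenko and Bobenko \cite{BoBo}
start from a smooth M-curve and verify minimality by extending a dual field into
the frozen and gas regions. Together with the coupling, these formulas offer
another route to the theorem for the weights they cover. Both \cite{BB} and
\cite{BoBo} count the zeros of a meromorphic differential. Our degree argument is a
real-variable counterpart of that count, in the tradition of the
Rad\'o--Kneser--Choquet theorem and of \cite{AM}. Smooth approximations of $\sigma$
are also used in \cite{DS}. The contribution of this note is to apply the degree
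argument to the smoothed linear problem, and to deduce the theorem from it.

\medskip
Section~\ref{sec:model} sets up the model, lists the results we quote and states
the theorem. Section~\ref{sec:ident} identifies the speed. Its singularities and
the fluctuations are treated in Section~\ref{sec:prop}.

\section{Model and results}\label{sec:model}

\subsection{The shuffling algorithm}

A face of $\Z^2$ is labelled by its bottom-left vertex. At time $k$, the vertex
$(i,j)$ is white and the face $(i,j)$ is \emph{even} if $i+j\equiv k \pmod 2$;
otherwise they are black and \emph{odd}. Every edge lies on exactly one even face.

Let $\eta_k$ be a perfect matching and $\w_k$ a positive weighting of the edges,
with $\w_0=\w$. For an even face $f$, let $e_1,\dots,e_4$ be its edges, clockwise
from the top, and put $\Delta_f=\w_k(e_1)\w_k(e_3)+\w_k(e_2)\w_k(e_4)$. Toss an
independent coin for $f$, which shows ``horizontal'' with probability
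$\w_k(e_1)\w_k(e_3)/\Delta_f$ and ``vertical'' otherwise. The matching $\eta_{k+1}$
is obtained by treating all even faces at once:
\begin{itemize}
\item if $f$ carries two dimers, they are erased;
\item if it carries one, that dimer moves to the opposite edge;
\item if it carries none, it receives two, in the direction shown by its coin.
\end{itemize}
The new weights are $\w_{k+1}(e_i)=\w_k(e_{i+2})/\Delta_f$, with indices modulo $4$.

\subsubsection{Height function}
The height $h_k$ is a function on faces. It increases by
$\mathbf 1_{e\in\eta_k}-1/4$ when an edge $e$ is crossed with its white endpoint on
the right. A step of the algorithm preserves height differences between odd faces,
and the additive constant is fixed by requiring $h_{k+1}=h_k$ on faces that are odd
at time $k$. If $f$ is even at time $k$ and $f_i$ is its neighbour across $e_i$, then
\begin{equation}\label{eq:local}
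\begin{aligned}
h_k(f_i)-h_k(f)&=(-1)^i\bigl(\tfrac14-\mathbf 1_{e_i\in\eta_k}\bigr),\\
h_{k+1}(f)-h_k(f_i)&=(-1)^i\bigl(\tfrac14-\mathbf 1_{e_i\in\eta_{k+1}}\bigr).
\end{aligned}
\end{equation}

\subsection{Periodic weights}\label{sec:periodic}

From now on $\w$, and hence every $\w_k$, is invariant under $2n\Z^2$. Slopes are
measured as height changes per period. They fill the Newton polygon
\[
\cN=\{\rho:|\rho_1|+|\rho_2|\le n\}.
\]
Each $\rho$ in the interior $\oN$ is the slope of a unique ergodic Gibbs measure
$\pi_{\rho,\w}$ \cite{She,KOS}. The characteristic polynomial is the determinant of
the Kasteleyn matrix $K(z_1,z_2)$ of the torus $\Z^2/2n\Z^2$. With suitable
conventions \cite[Sec.~3.1]{KOS},
\begin{equation}\label{eq:P}
P(z_1,z_2)=\sum_{m\in\cN\cap\Z^2}\pm Z(m)\,z_1^{m_1}z_2^{m_2},
\end{equation}
where $Z(m)$ is the total weight of the matchings of the torus with height change
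$m$, and the sign depends only on $m$. For $B\in\mathbb R^2$, let $R(B)$ be the mean
of $\log|P|$ on $\mathbb T_B=\{|z_1|=e^{B_1},|z_2|=e^{B_2}\}$. The surface tension is
$\sigma(\rho)=\sup_B(\rho\cdot B-R(B))$.

We quote three facts from \cite[Secs.~3--5]{KOS}; for the second, see also
\cite{KO06,KO07}.

\begin{enumerate}[(F1)]
\item The function $\sigma$ is convex and continuous on $\cN$. It has conical
singularities at a finite set $\cS\subset\oN$ of \emph{smooth} slopes. On the set
$\cR=\oN\setminus\cS$ of \emph{rough} slopes, it is $C^\infty$ with $D^2\sigma$
positive definite. Under $\pi_{\rho,\w}$, the variance of $h(f)-h(f')$ is bounded if
$\rho\in\cS$, and of order $\log|f-f'|$ if $\rho\in\cR$.

\item A rough slope $\rho$ corresponds to a conjugate pair of points of the curve
$P=0$, at which $\nabla\sigma(\rho)=(\log|z_1|,\log|z_2|)$ and
$\pi\rho\equiv\pm(-\arg z_2,\arg z_1)$ modulo $\pi\Z^2$. A smooth slope $\bar\rho$
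corresponds to a real oval of the curve. We need this only near one point of the
oval, where it reads as follows. There are functions $a=\log(\pm z_1)$ and
$b=\log(\pm z_2)$, holomorphic near the closed unit disc and real on the real
axis, such that
\[
\rho(\zeta)=\bar\rho+\tfrac1\pi\bigl(-\Im b(\zeta),\Im a(\zeta)\bigr)
\]
maps the upper half-disc diffeomorphically onto an open subset of $\cR$, and
$\nabla\sigma(\rho(\zeta))=(\Re a(\zeta),\Re b(\zeta))$.

\item Let $B=\nabla\sigma(\rho)$ if $\rho\in\cR$, and let $B$ be an interior point
of the subdifferential $\partial\sigma(\rho)$ if $\rho\in\cS$. Take distinct edges
$e,e'$ at distance $d$. Up to a bounded factor depending only on $B$ and their
positions, $\Cov(\mathbf 1_{e\in\eta},\mathbf 1_{e'\in\eta})$ is $\w(e)\w(e')$ times
a product of two Fourier coefficients, with frequencies of order $d$, of functions
$G/P$ on $\mathbb T_B$, where $G$ is a cofactor of $K$. These coefficients are
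$O(1/(1+d))$ if $\rho\in\cR$, and decay exponentially if $\rho\in\cS$.
\end{enumerate}
A shift by one lattice step exchanges the two colourings, so these facts apply to
every $\w_k$.

\subsection{The Aztec diamond}

The Aztec diamond $A_N$ is the subgraph induced by the vertices with
$|x_1-\frac12|+|x_2-\frac12|\le N$. It is coloured so that the faces $(i,j)$ with
$|i|+|j|=N$ are even. Its boundary height is $(|i|-|j|)/4$ on the faces with
$|i|+|j|\in\{N,N+1\}$. Let $\pi_{\w,N}$ be the law on matchings of $A_N$ that is
proportional to their weight. After rescaling by $1/(2nN)$, the diamond becomes
\[
Q=\{x:|x_1|+|x_2|\le 1/(2n)\}.
\]
Let $\cA$ be the set of Lipschitz functions on $Q$ whose gradient lies in $\cN$ and
which equal $\frac n2(|x_1|-|x_2|)=n^2(x_1^2-x_2^2)$ on $\partial Q$. We use the
variational principle in its large deviation form \cite{CKP,She,Kuc}.

\begin{enumerate}[(F1)]\setcounter{enumi}{3}
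\item The functional $\int_Q\sigma(\nabla\phi)$ has a unique minimizer $\psi=\psi_\w$
in $\cA$, the \emph{limit shape}. Put
$\mathcal E_N=\max_f|N^{-1}h(f)-\psi(f/2nN)|$, with $f$ ranging over the faces of
$A_N$. For every $\delta>0$ there is $c>0$ such that
$\pi_{\w,N}(\mathcal E_N>\delta)\le e^{-cN^2}$ for large $N$.
\end{enumerate}

Shuffling the even faces with $|i|+|j|\le N$ turns a matching of $A_N$ into one of
$A_{N+1}$. The faces with $|i|+|j|=N+1$ are odd and keep their height, so the two
conventions for the additive constant agree. The last fact we quote is the
standard invariance property of the algorithm \cite{Pro,GK,CT19,Zh}.

\begin{enumerate}[(F1)]\setcounter{enumi}{4}
\item In $k$ steps, $\pi_{\rho,\w}$ is mapped to $\pi_{\rho,\w_k}$, and $\pi_{\w,N}$
to $\pi_{\w_k,N+k}$. The characteristic polynomial $P_k$ of $\w_k$ is a positive
multiple of $P$. In particular $\cR$, $\cS$ and $\psi$ do not depend on $k$.
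\end{enumerate}
(The reason is local. Given the heights of the odd faces, an even face contributes
$\Delta_f$, $\w_k(e)$ or $1$ to the partition function. After the step it contributes
the same amount divided by $\Delta_f$.)

\subsection{Statement of the main theorem}

For $r\ge1$, put $g(r)=\sqrt{\log(r+1)}$ if $\rho\in\cR$, and $g(r)=1$ if
$\rho\in\cS$.

\begin{Theorem}[\cite{CT21}]\label{th:main}
Let $\w$ be a positive periodic weighting and let $\rho\in\oN$. Start the algorithm
from $\pi_{\rho,\w}$.
\begin{enumerate}[(i)]
\item The limit $v_\w(\rho)=\lim_{k\to\infty}\frac1k\E[h_k(f)-h_0(f)]$ exists and is
the same for all faces $f$. There is a point $x\in\oQ$ at which $\psi$ is
differentiable with $\nabla\psi(x)=\rho$, and for every such point
\begin{equation}\label{eq:formula}
v_\w(\rho)=\psi(x)-\rho\cdot x.
\end{equation}
\item On $\cR$, the function $v_\w$ is $C^\infty$ and $\det D^2v_\w<0$.
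\item $Dv_\w$ is discontinuous at every $\bar\rho\in\cS$: it has no limit as
$\rho\to\bar\rho$.
\item There is $C=C(\rho,\w)$ such that, for all $k\ge1$ and all faces $f\neq f'$,
\[
\Var\bigl(h_k(f)-h_0(f)\bigr)\le Cg(k)^2,\qquad
\Var\bigl(h_k(f)-h_k(f')\bigr)\le Cg(|f-f'|)^2 .
\]
\end{enumerate}
\end{Theorem}

We add three comments.
\begin{itemize}
\item For $\rho\in\cR$ the point $x$ is unique and equals $-Dv_\w(\rho)$; see
Remark~\ref{rem:unique}.
\item By (iv), the probability that $h_k(f)-h_0(f)$ deviates from its mean by more
than $tg(k)$ is at most $C/t^2$. By Borel--Cantelli, $(h_k(f)-h_0(f))/k$ converges
to $v_\w(\rho)$ almost surely.
\item At each fixed time the law is a Gibbs measure of slope $\rho$. For
$\rho\in\cR$, the logarithmic growth in space and the Gaussian free field limit are
therefore known equilibrium statements \cite{KOS,Ken}. As in \cite{CT21}, they are
only quoted.
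\end{itemize}

\section{Identification of the speed}\label{sec:ident}

This section proves parts (i) and (ii) of Theorem~\ref{th:main}.

\subsection{Two properties of the dynamics}

The first property combines monotonicity and locality; compare \cite{Zh}.

\begin{Lemma}\label{lem:contract}
If $h$ and $\tilde h$ evolve with the same coins, then for every constant $c$,
\[
|\tilde h_k(f)-h_k(f)-c|\le\max_{|f'-f|_1\le k}|\tilde h_0(f')-h_0(f')-c|.
\]
\end{Lemma}

\begin{proof}
Let $f$ be even at time $k$. If its coin shows ``horizontal'', then $f$ does not carry
two vertical dimers after the step, and \eqref{eq:local} gives
\[
h_{k+1}(f)=\min\bigl(h_k(f_1)+\tfrac34,\ h_k(f_2)+\tfrac14,\
h_k(f_3)+\tfrac34,\ h_k(f_4)+\tfrac14\bigr).
\]
If it shows ``vertical'', then in the same way $h_{k+1}(f)$ is the maximum of these four
numbers minus $1$. Both rules commute with adding constants and are $1$-Lipschitz in
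the supremum norm. Now use induction on $k$.
\end{proof}

The second property is that the weights do not degenerate. A \emph{gauge
transformation} assigns a positive constant to each vertex of the torus, and
multiplies each edge weight by the constants at its endpoints. It leaves all our
measures unchanged and multiplies $P$ by a constant. The following argument is that of
Kenyon and Okounkov for properness of the spectral transform \cite{KO06}.

\begin{Lemma}\label{lem:compact}
There is $C$ such that every $\w_k$ is gauge equivalent to a periodic weighting with
values in $[1/C,C]$.
\end{Lemma}

\begin{proof}
Rescale $\w_k$ so that $P_k=P$, and view $\theta=\log\w_k$ as a vector indexed by the
edges of the torus. By \eqref{eq:P}, $\theta\cdot\mathbf 1_\eta\le C_1$ for every
matching $\eta$ of the torus, with $C_1$ independent of $k$. By Birkhoff's theorem,
$\theta\cdot\varphi\le C_1$ for every $\varphi\ge0$ that sums to $1$ around each
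vertex. The four corner coefficients of $P$ are, up to sign, the weights of the four
brickwork matchings. These partition the edges, so $\theta\cdot\mathbf 1$ does not
depend on $k$. Let $\gamma$ be alternately $+1$ and $-1$ along a simple cycle, and $0$
elsewhere. Taking $\varphi=(\mathbf 1\pm\gamma)/4$ bounds $|\theta\cdot\gamma|$
uniformly in $k$. In the gauge where a spanning tree has weights $1$, every other
weight has the form $e^{\theta\cdot\gamma}$.
\end{proof}

As a consequence, the limit shape theorem is uniform in time:
\begin{equation}\label{eq:uniform}
\sup_{k\text{ even}}\ \E_{\pi_{\w_k,N}}[\mathcal E_N]\longrightarrow0
\qquad\text{as }N\to\infty,\ N\text{ even}.
\end{equation}
Indeed, along any sequence of pairs $(k,N)$ with $N\to\infty$, we can pass to a
subsequence on which the gauged weights converge to a positive weighting $\w_*$. Its
polynomial is a multiple of $P$, so its limit shape is $\psi$. Since $A_N$ has
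$O(N^2)$ edges, the density of $\pi_{\w_k,N}$ with respect to $\pi_{\w_*,N}$ is at most
$e^{o(N^2)}$. Now apply (F4) to $\w_*$, and note that $\mathcal E_N$ is bounded.

\subsection{The speed from the limit shape}\label{sec:speed}

Here is the coupling argument of \cite{CT21}, in a form that requires
differentiability at a single point.

\begin{prop}\label{prop:speed}
Suppose that $\psi$ is differentiable at $x\in\oQ$, with $\nabla\psi(x)=\rho\in\oN$.
Then the limit $v_\w(\rho)$ exists and is given by \eqref{eq:formula}.
\end{prop}

\begin{proof}
One step changes heights by at most $1$, so we may take $k$ even. Fix a small
$\delta>0$ and choose even $N=N(k)$ with $k/N\to\delta$. Choose faces
$f_N\in f+2n\Z^2$ with $f_N=2nNx+O(1)$. The $\ell^1$-ball $\Lambda$ of radius $k$
around $f_N$ lies inside $A_N$. Run $h$ from $\pi_{\rho,\w}$ and $\tilde h$ from
$\pi_{\w,N}$, with the same coins. Below, $o_\delta(1)$ denotes a term that vanishes
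when $k\to\infty$ and then $\delta\to0$.

For a height function $H$, put
\[
D(H)=\max_{f'\in\Lambda}\Bigl|H(f')-H(f_N)-\frac{\rho\cdot(f'-f_N)}{2n}\Bigr|.
\]
Lemma~\ref{lem:contract} with $c=\tilde h_0(f_N)-h_0(f_N)$ gives
\[
\bigl|(\tilde h_k-\tilde h_0)(f_N)-(h_k-h_0)(f_N)\bigr|\le D(\tilde h_0)+D(h_0).
\]
By (F4) and differentiability at $x$, we have $\E D(\tilde h_0)=k\,o_\delta(1)$. For
$H=h_0$, the expression inside the absolute value has mean $O(1)$ and variance
$O(\log k)$, and it is Lipschitz in $f'$. Restricting $f'$ to a grid whose mesh is a
small multiple of $k$, we get $\E D(h_0)=o(k)$. Finally, by (F5) and
\eqref{eq:uniform},
\[
\frac{\E(\tilde h_k-\tilde h_0)(f_N)}{k}\ \longrightarrow\
\frac1\delta\Bigl[(1+\delta)\,\psi\Bigl(\frac{x}{1+\delta}\Bigr)-\psi(x)\Bigr]
=\psi(x)-\rho\cdot x+o_\delta(1).
\]
By periodicity $\E(h_k-h_0)(f_N)=\E(h_k-h_0)(f)$, and we let $\delta\to0$.
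\end{proof}

\subsection{The limit shape from a linear equation}\label{sec:shape}

For a smooth function $s$ with $D^2s$ positive definite, define the elliptic operator
\[
\cL_su=s_{22}u_{11}-2s_{12}u_{12}+s_{11}u_{22},
\]
where subscripts denote derivatives in $\rho$. Put
$q(\rho)=(\rho_2^2-\rho_1^2)/(4n^2)$.

\begin{Theorem}\label{th:shape}
There is a Lipschitz function $u$ on $\cN$ with the following properties.
\begin{enumerate}[(a)]
\item On $\cR$ it is $C^\infty$, with $\cL_\sigma u=0$ and $\det D^2u<0$.
\item For every $\rho\in\oN$ there is $x\in\oQ$ at which $\psi$ is differentiable,
$\nabla\psi(x)=\rho$ and $\psi(x)-\rho\cdot x=u(\rho)$.
\end{enumerate}
\end{Theorem}

By Proposition~\ref{prop:speed}, it follows that $v_\w=u$ on $\oN$, which proves
Theorem~\ref{th:main}(i) and (ii). The proof of Theorem~\ref{th:shape} has two
ingredients. The first is classical \cite{HW}. Recall that the index of an isolated
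zero of a planar vector field is the winding number of the field along a small circle
around it.

\begin{Lemma}\label{lem:index}
Let $u$ be a smooth, non-affine solution of $\cL_su=0$ on a connected open set. Then
every point $\rho$ is an isolated zero of $Du-Du(\rho)$. Its index is at most $-1$,
with equality if and only if $\det D^2u(\rho)<0$.
\end{Lemma}

\begin{proof}
Subtract from $u$ its tangent plane at $\rho$. The difference is a nonzero solution, so
by unique continuation \cite{HW} it does not vanish to infinite order. Its first Taylor
term, of degree $m\ge2$, solves the equation with coefficients frozen at $\rho$. In
suitable linear coordinates that term is $\Re(c\zeta^m)$ with $c\ne0$. Its gradient has
an isolated zero of index $1-m$, and dominates the gradient of the remainder. The
Hessian at $\rho$ has negative determinant if $m=2$, and vanishes if $m>2$.
\end{proof}

The second ingredient solves the problem for a smooth surface tension. We prove it at
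the end of the section.

\begin{prop}\label{prop:smooth}
Let $s$ be smooth in a neighbourhood of $\cN$, with $D^2s$ positive definite. Then
\[
\cL_su=0\ \text{ in }\oN,\qquad u=q\ \text{ on }\partial\cN
\]
has a solution $u\in C^1(\cN)\cap C^\infty(\oN)$, and $X=-Du$ is a diffeomorphism from
$\oN$ onto $\oQ$. The function $\phi$ defined by
\begin{equation}\label{eq:legendre}
\phi(X(\rho))=u(\rho)+\rho\cdot X(\rho)
\end{equation}
satisfies $\nabla\phi(X(\rho))=\rho$, and it minimizes $\int_Qs(\nabla\phi)$ in $\cA$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Take a smooth probability density $\chi$ with compact support in $\oN$, and set
\[
\sigma_\ep(\rho)=\int\sigma\bigl((1-\ep)\rho+\ep p\bigr)\chi(p)\,dp+\ep|\rho|^2 .
\]
By (F1), $\sigma_\ep\to\sigma$ uniformly on $\cN$ and in $C^\infty_{\rm loc}(\cR)$.
Proposition~\ref{prop:smooth} applies to $s=\sigma_\ep$ and yields $u_\ep$, $X_\ep$
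and $\phi_\ep$.

The set $\cA$ is compact in the uniform norm, and $\int_Q\sigma(\nabla\phi)$ is lower
semicontinuous on it. Since $\sigma_\ep\to\sigma$ uniformly, every limit point of
$\phi_\ep$ minimizes this functional. Hence $\phi_\ep\to\psi$ uniformly.

The $u_\ep$ equal $q$ on $\partial\cN$ and have gradients in $-Q$. Along a sequence
$\ep\to0$, they therefore converge uniformly to a Lipschitz function $u$. By interior
Schauder estimates the convergence also holds in $C^\infty_{\rm loc}(\cR)$, so
$\cL_\sigma u=0$ on $\cR$. Put $X=-Du$ on $\cR$. The set $\cR$ is connected and dense
in $\cN$, and $u=q$ on $\partial\cN$. So $u$ is not affine on $\cR$, and
Lemma~\ref{lem:index} applies.

\emph{Proof of (a).} Let $D$ be a small disc centred at $\rho\in\cR$. The curve
$X(\partial D)$ winds $j\le-1$ times around $X(\rho)$, where $j$ is the index of
$\rho$. By uniform convergence, there is a neighbourhood of $X(\rho)$ such that, for all
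small $\ep$, the curve $X_\ep(\partial D)$ winds $j$ times around each of its points.
As $X_\ep$ is a diffeomorphism, $j=-1$, and so $\det D^2u(\rho)<0$. We have also shown
that
\begin{equation}\label{eq:cover}
X_\ep(D)\text{ contains a fixed neighbourhood of }X(\rho)\text{ for all small }\ep.
\end{equation}

\emph{Proof of (b).} Fix $\bar\rho\in\oN$, rough or smooth, and pass to a subsequence
along which $X_\ep(\bar\rho)\to x\in Q$. By \eqref{eq:legendre},
$\psi(x)=u(\bar\rho)+\bar\rho\cdot x$.

We have $x\ne X(\rho)$ for every $\rho\in\cR\setminus\{\bar\rho\}$. Otherwise
\eqref{eq:cover}, for a disc $D$ not containing $\bar\rho$, would contradict the
injectivity of $X_\ep$. Now let $D_r$ be the disc of small radius $r$ around
$\bar\rho$, so that $\partial D_r\subset\cR$. Then $x\notin X(\partial D_r)$. Hence
some ball $U_r$ centred at $x$ avoids $X_\ep(\partial D_r)$ for all small $\ep$. This
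ball is connected and contains $X_\ep(\bar\rho)$, so
$U_r\subset X_\ep(D_r)\subset\oQ$. It follows that $|\nabla\phi_\ep-\bar\rho|\le r$ on
$U_r$. In the limit, $y\mapsto\psi(y)-\bar\rho\cdot y$ is $r$-Lipschitz on $U_r$. Since
$r$ is arbitrary, $\psi$ is differentiable at $x$ with gradient $\bar\rho$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{Existence.} Schauder theory gives a solution that is continuous on $\cN$, smooth
in $\oN$ and $C^2$ up to the open sides \cite[Th.~6.13, Th.~6.17, Lemma~6.18]{GT}. It
remains to check that $Du$ is continuous at a corner. Choose affine coordinates
$(t_1,t_2)$ in which $\cN=[0,1]^2$ and the corner is the origin. Then
$q=\ell\pm t_1t_2$ with $\ell$ affine, and
$\cL_s=a\partial_1^2+2b\partial_1\partial_2+c\partial_2^2$ with
$|b|\le\lambda\sqrt{ac}$ for a constant $\lambda\in(0,1)$. For
$\beta=1/(1+\lambda)\in(\frac12,1)$,
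\[
\cL_s(t_1t_2)^\beta=\beta(t_1t_2)^\beta
\Bigl[\frac{2\beta b}{t_1t_2}-(1-\beta)\Bigl(\frac a{t_1^2}+\frac c{t_2^2}\Bigr)\Bigr]
\le0 .
\]
The maximum principle gives $|u-\ell|\le(t_1t_2)^\beta\le|t|^{2\beta}$. The function
$u-\ell$ vanishes on both sides through the corner. The boundary Schauder estimate
\cite[Cor.~6.7]{GT}, applied on the rescaled sectors $r/2<|t|<2r$, therefore gives
$|D(u-\ell)|\le C|t|^{2\beta-1}\to0$.

\emph{Degree.} The linear map $X_0=-Dq=(\rho_1,-\rho_2)/(2n^2)$ sends $\cN$ onto $Q$
and reverses orientation. Let $S$ be a side of $\cN$, with tangent vector $\tau$. On $S$
the function $u=q$ is affine, so $X\cdot\tau=X_0\cdot\tau$ is constant. Thus $X$ and
$X_0$ map $S$ into one and the same line, namely the line containing the side $X_0(S)$
of $Q$. Let $L$ be the union of these four lines. On $\partial\cN$, the linear homotopy
from $X$ to $X_0$ stays in $L$. So the degree of $X$ at a point $x\notin L$ is $-1$ if
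$x\in Q$, and $0$ otherwise.

This degree is the sum of the indices of the preimages of $x$, and by
Lemma~\ref{lem:index} each index is at most $-1$. Hence a point of $\oQ$ has exactly one
preimage, at which $\det D^2u<0$, and a point outside $Q\cup L$ has none. Since all
indices are nonzero, $X(\oN)$ is open. Being contained in $Q\cup L$, it is contained in
$\oQ$. So $X:\oN\to\oQ$ is a diffeomorphism.

\emph{Boundary values.} Differentiating \eqref{eq:legendre} gives
$\nabla\phi(X(\rho))=\rho$, so $\phi$ extends to a Lipschitz function on $Q$. Let
$x\in\partial Q$. Approaching $x$ from inside and using the continuity of $X$ on $\cN$,
we find $\rho$ on a side $S$ with $X(\rho)=x$ and $\phi(x)=q(\rho)+\rho\cdot x$. The
point $x$ lies in $Q$ and on the line through $X_0(S)$, so $x=X_0(\rho')$ for some
$\rho'\in S$. The function $p\mapsto q(p)+p\cdot x$ is affine on $S$ and critical at
$\rho'$, hence constant on $S$. Therefore
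\[
\phi(x)=q(\rho')+\rho'\cdot X_0(\rho')=n^2(x_1^2-x_2^2),
\]
and $\phi\in\cA$.

\emph{Minimality.} At $X(\rho)$ we have $D^2\phi=-(D^2u)^{-1}$, and so
\[
\operatorname{div}\bigl(\nabla s(\nabla\phi)\bigr)
=\operatorname{tr}(D^2s\,D^2\phi)=-\frac{\cL_su}{\det D^2u}=0 .
\]
The field $\nabla s(\nabla\phi)$ is bounded and divergence-free. For any
$\phi'\in\cA$ we have $\phi'-\phi\in H^1_0(\oQ)$, so convexity gives
\[
\int_Qs(\nabla\phi')-\int_Qs(\nabla\phi)\ge
\int_Q\nabla s(\nabla\phi)\cdot\nabla(\phi'-\phi)=0 .\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:unique}
Suppose that $\nabla\psi(x)=\rho\in\cR$ at some $x\in\oQ$, and fix $\delta>0$. Minimize
$\phi_\ep(y)-\rho\cdot y+\delta|y-x|^2/r$ over $|y-x|\le r$. If first $r$ and then
$\ep$ are small, the minimum is interior, and there
$|\nabla\phi_\ep(y)-\rho|\le2\delta$. So $x$ is within distance $r$ of the image under
$X_\ep$ of the closed disc of radius $2\delta$ around $\rho$. Letting $\ep$, $r$ and
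$\delta$ tend to $0$ in this order gives $x=X(\rho)=-Dv_\w(\rho)$.
\end{Remark}

\section{Further properties of the growth process}\label{sec:prop}

\subsection{Singularity at the smooth slopes}

Since $v_\w$ is continuous, a limit of $Dv_\w$ at $\bar\rho$ would make $v_\w$
differentiable there. So Theorem~\ref{th:main}(iii) follows from the next statement.

\begin{prop}
The speed is not differentiable at any $\bar\rho\in\cS$.
\end{prop}

\begin{proof}
Suppose that $U=v_\w-\ell$ is $o(|\rho-\bar\rho|)$ for some affine $\ell$. On $\cR$ we
have $\cL_\sigma U=0$. On the upper half-disc of (F2), consider the form
$\omega=U_1\,db-U_2\,da$, with $U_i$ evaluated at $\rho(\zeta)$. By (F2),
\[
\Im\omega=-\pi\,dU,\qquad \Re\omega=U_1\,d\sigma_2-U_2\,d\sigma_1,\qquad
d\Re\omega=\cL_\sigma U\,d\rho_1\wedge d\rho_2=0 .
\]
So $\omega$ is closed and a multiple of $d\zeta$, hence holomorphic. Thus
$U(\rho(\zeta))$ is harmonic (compare \cite{BT,KP}). Moreover
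$|\rho(\zeta)-\bar\rho|=O(\Im\zeta)$, so $U(\rho(\zeta))=o(\Im\zeta)$. By Schwarz
reflection, this function extends harmonically across the real diameter, where it
vanishes together with its normal derivative. It is therefore identically zero. Then
$v_\w$ is affine on an open subset of $\cR$, which contradicts $\det D^2v_\w<0$.
\end{proof}

\subsection{Fluctuations}

It remains to prove Theorem~\ref{th:main}(iv). We average over a box, as in
\cite{Ton,CT19}. All constants below are independent of time.

\emph{Covariances.} Put $\kappa(d)=(1+d)^{-2}$ if $\rho\in\cR$, and
$\kappa(d)=e^{-cd}$ with a small $c>0$ if $\rho\in\cS$. We claim that, for all $j\ge0$
and all edges $e,e'$ at distance $d$,
\begin{equation}\label{eq:cov}
|\Cov(\mathbf 1_{e\in\eta_j},\mathbf 1_{e'\in\eta_j})|\le C\kappa(d).
\end{equation}
For each fixed $j$ this follows from (F3) and (F5). To get uniformity, use the gauge of
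Lemma~\ref{lem:compact}. Then $P_j/P$ is bounded above and below, and the torus
$\mathbb T_B$ does not depend on $j$. The cofactors $G$, for all $j$, are Laurent
polynomials with bounded degrees and bounded coefficients. Choose among them a basis of
their finite-dimensional span. Every $G$ is a combination of this basis with bounded
coefficients, so the decay in (F3) is uniform in $j$.

\emph{Space.} Let $f,f'$ be in the same row or column, at distance $r$. Compute
$h_j(f')-h_j(f)$ in two ways: along the segment that joins the faces, and along the
other three sides of a square built on that segment. The variance is the covariance of
these two sums. By \eqref{eq:cov}, it is at most
\[
C\sum_{1\le i,i'\le r}\kappa(i+i')+Cr^2\kappa(r)\le Cg(r)^2 .
\]
Any two faces are joined by a row and a column, so the second bound in (iv) holds at
all times $j\ge0$.

\emph{Time.} Let $\bar h_j$ be the average of $h_j$ over a $k\times k$ box of faces
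that contains $f$. Then
\[
h_k(f)-h_0(f)=\bigl(h_k(f)-\bar h_k\bigr)-\bigl(h_0(f)-\bar h_0\bigr)
+\sum_{j=0}^{k-1}(\bar h_{j+1}-\bar h_j).
\]
By the bound in space, the first two terms have standard deviation at most $Cg(k)$. By
\eqref{eq:local}, $k^2(\bar h_{j+1}-\bar h_j)$ is a constant plus a linear combination,
with bounded coefficients, of the indicators $\mathbf 1_{e\in\eta_j}$ and
$\mathbf 1_{e\in\eta_{j+1}}$ of edges of the box. Treating the two times separately,
\eqref{eq:cov} bounds its variance by $Ck^2g(k)^2$. So each of the $k$ increments has
standard deviation at most $Cg(k)/k$. The triangle inequality gives the first bound in
(iv), and the proof of Theorem~\ref{th:main} is complete. \qed

\end{document}
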